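\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{convt}{Convention}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\jp}{\operatorname{jump}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
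\newcommand{\scrC}{\mathscr{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\ii}{{\boldsymbol{i}}}

\title[A short proof of Laurent positivity]
{A short proof of Laurent positivity\\ for modules over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kashiwara, Kim, Oh and Park that, in
every symmetrizable type, the determinantial modules attached to a reduced
sequence of $w$ form a Laurent family in $\scrC_w$, and that every module in
$\scrC_w$ has a positive Laurent expansion in them. The proof is one induction
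on the length of $w$, based on the Leibniz rule and on
$\mathfrak{sl}_2$-theory. It needs no cluster structure, PBW theory or
$R$-matrix. We then derive their results on arbitrary quasi-Laurent families
directly from the basic properties of intertwiners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every element of a cluster algebra, classical or quantum, is a Laurent
polynomial in any given cluster (\cite{FZ02,BZ05}). Hernandez and Leclerc
\cite{HL10} observed that such an expansion has positive coefficients when the
element is the class of an object in a monoidal abelian category and the
monomials in the cluster are classes of simple objects. Indeed, the
coefficients are then composition multiplicities.

The quantum unipotent coordinate ring $\calA_q(\n(w))$ is a quantum cluster
algebra (\cite{GLS13,GY17}), and it is categorified by a category $\scrC_w$ of
modules over a quiver Hecke algebra. For \emph{symmetric} quiver Hecke
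algebras all cluster monomials come from simple modules (\cite{KKKO18}), and
the resulting Laurent expansions were studied in \cite{KK19}. To treat
\emph{arbitrary symmetrizable types}, Kashiwara, Kim, Oh and Park
\cite{KKOP24} introduced quasi-Laurent and Laurent families
(Definition~\ref{def:family}). Roughly, a Laurent family is a commuting family
of simple modules whose monomials are the only simple modules commuting with
it. Their results have since been applied in \cite{LO24,Oh26}.

In this paper we give a simpler proof of their main theorem:
\begin{enumerate}[{\rm (A)}]
\item For every reduced sequence $\ii$ of $w$, the GLS-cluster
$\calM^\ii=\{M(w_{\le k}\varpi_{i_k},\varpi_{i_k})\}_k$ is a Laurent family in
$\scrC_w$. The class of every module in $\scrC_w$ has a Laurent expansion in
the minors $D(w_{\le k}\varpi_{i_k},\varpi_{i_k})$ with coefficients in
$\Z_{\ge0}[q^{\pm1}]$ (Theorem~\ref{thm:main}).
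\end{enumerate}
We also prove the other main results listed in \cite{KKOP24}, which concern
general families:
\begin{enumerate}[{\rm (A)}]
\setcounter{enumi}{1}
\item The same positivity holds for every quasi-Laurent family
(Theorem~\ref{thm:ql}).
\item Every monoidal cluster is a Laurent family
(Proposition~\ref{prop:cluster}).
\item The expansion of a simple module in a quasi-Laurent family is pointed
and copointed, and the extreme exponents compute $\La(X,Y)$ for commuting
pairs (Proposition~\ref{prop:pointed}).
\end{enumerate}

In \cite[Corollary~3.4, Propositions~3.6 and~4.5]{KKOP24}, statement (A) is
obtained from (B) and (C). That route draws on the quantum cluster structure
of $\calA_q(\n(w))$, the quantum Laurent phenomenon, the primality of cluster
variables (\cite{GLS13A}), the commutation of determinantial modules
(\cite{KKOP18}), cuspidal decompositions (\cite{McN15,TW16}) and the theory of
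$R$-matrices (\cite{KKOP21}). Our proof of (A) uses none of these. It starts
from the categorification theorem of \cite{KL09,KL11,R08} and the definitions
of $\scrC_w$ and of the minors. The definition of a Laurent family also asks
that its members admit affinizations. As in \cite{KKOP24}, we quote this
property of determinantial modules from \cite{KKOP21}, but no step of our
proof of (A) relies on it.

The idea is to remove the first letter $i$ of $\ii$. Call a homogeneous
element $x$ of the Grothendieck ring \emph{tight} if
$\ve_i(x)+\ve_i^*(x)+\langle h_i,\wt x\rangle=0$. After multiplication by a
power of the first minor, every element becomes a sum of tight ones. The
highest non-vanishing divided power of $e_i$ is multiplicative up to powers of
$q$. It takes tight elements for $w$ to elements for $s_iw$, and minors to
minors. Finally, a tight element is determined by its image and by $\ve_i^*$.
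Thus the simplicity of the monomials, the Laurent property and the maximality
all pass from $s_iw$ to $w$.

Several ingredients have earlier sources. For simple modules, the integer
above is the \emph{jump} of Lauda and Vazirani \cite{LV11}, who related its
vanishing to commutation with $L(i)$. Here we apply it to arbitrary elements
over $\Q(q)$. The multiplicativity of highest divided powers is classical (see
\cite{BZ93}), and the passage from $w$ to $s_iw$ is an elementary substitute
for the braid symmetries of \cite{Lus93,Sai94}. For the dual canonical basis,
the counterpart of (A) without the positivity is due to Caldero
\cite[\S2]{Cal03} when $w$ is the longest element in finite type, and products
of flag minors for general $w$ are treated by Kimura \cite[\S6]{Kim12}.
Highest weight modules are used to place minors in a basis in
\cite[Remark~2.10]{BKK21} and \cite[\S4]{McN21}, and the latter treats their
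squares by positivity.

Statements (B)--(D) are about modules with affinizations, so their proofs do
use intertwiners. Here we follow the method of \cite{KKKO15,KKKO18}, and we
prove the estimates that \cite{KKOP24} quotes. Our proof of (C) does not need
the primality hypothesis of \cite[Proposition~3.6]{KKOP24}.

The plan of the paper is the following. Section~\ref{sec:prelim} fixes
notation and states the background that we use. Section~\ref{sec:tight}
contains three lemmas on tight elements, and Section~\ref{sec:GLS} deduces (A)
from them. Section~\ref{sec:ql}, which is independent of
Sections~\ref{sec:tight} and~\ref{sec:GLS}, proves (B)--(D).

\begin{convt}\hfill
\begin{enumerate}[{\rm (i)}]
\item We write $x\equiv y$ if $x=q^cy$ for some $c\in\Z$, and we say that $x$
and $y$ \emph{$q$-commute} if $xy\equiv yx$.
\item For modules, $\simeq$ means isomorphism up to a grading shift.
\item The symbol $\circ$ always denotes convolution. Composition of maps is
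written by juxtaposition.
\end{enumerate}
\end{convt}

\section{Preliminaries}\label{sec:prelim}

We recall standard material on quantum groups and quiver Hecke algebras.
Details can be found in \cite{Lus93,KL09,KL11,KKKO18}.

\subsection{Integrable modules}
Fix a symmetrizable Cartan datum with simple roots $\al_i$, simple coroots
$h_i$ and fundamental weights $\varpi_i$ $(i\in I)$. Put
$\rl^\pm=\pm\sum_i\Z_{\ge0}\al_i$ and $q_i=q^{(\al_i,\al_i)/2}$. Let $\calU^+$
and $\calU^-$ be the $\Q(q)$-subalgebras of $\calU_q(\g)$ generated by the
$e_i$ and by the $f_i$, respectively. For a dominant weight $\la$, the module
\[
V(\la)=\calU^-\big/\textstyle\sum_j\calU^-f_j^{\langle h_j,\la\rangle+1}
\]
is simple and integrable, and it carries a non-degenerate contravariant form.
Let $u_{v\la}$ denote its extremal vectors. If $s_iv>v$ in the Weyl group and
$n=\langle h_i,v\la\rangle$, then
\begin{equation}\label{eq:extremal}
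f_iu_{s_iv\la}=0,\qquad e_i^{(n)}u_{s_iv\la}=u_{v\la},\qquad e_iu_{v\la}=0.
\end{equation}

We need two facts from $\mathfrak{sl}_2$-theory. First, a non-zero vector
$u\in V(\la)$ of weight $\mu$ satisfies
\begin{equation}\label{eq:string}
\max\{n\mid f_i^nu\ne0\}=\max\{n\mid e_i^nu\ne0\}+\langle h_i,\mu\rangle .
\end{equation}
Second, if a subspace spanned by weight vectors is stable under $e_i$ and
$f_i$, then its set of weights is stable under $s_i$.

\subsection{Quiver Hecke algebras and unipotent minors}
Let $R$ be any quiver Hecke algebra for this Cartan datum over a field $\bfk$,
and $R\gmod$ its category of finite-dimensional graded modules. An
$R(\beta)$-module has weight $-\beta$. Convolution is exact, and it makes
\[
\calK=\Q(q)\otimes_{\Z[q^{\pm1}]}K(R\gmod)
\]
a $\rl^-$-graded algebra. The simple modules, taken up to grading shift, give
a basis of $\calK$. The exact functors $X\mapsto e(\al_i,\beta-\al_i)X$ and
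$X\mapsto e(\beta-\al_i,\al_i)X$ induce commuting operators $e_i$ and $e_i^*$
on $\calK$. We use the following results of \cite{KL09,KL11,R08}.
\begin{enumerate}[{\rm (K1)}]
\item (Shuffle lemma.) For homogeneous $x,y\in\calK$,
\[
e_i(xy)=(e_ix)y+q^{(\al_i,\wt x)}x(e_iy),\qquad
e_i^*(xy)=x(e_i^*y)+q^{(\al_i,\wt y)}(e_i^*x)y.
\]
\item The divided power $e_i^{(n)}$ sends the class of a module to the class
of a module.
\item (Categorification.) The algebra $\calK$ is the graded dual $\calA_q(\n)$
of $\calU^+$, with $(e_ix)(a)=x(ae_i)$ and $(e_i^*x)(a)=x(e_ia)$. It has no
zero divisors.
\end{enumerate}

Dualizing the presentation of $V(\la)$, we obtain the $\calU^+$-linear
isomorphism
\begin{equation}\label{eq:V}
V(\la)\xrightarrow{\ \sim\ }
\{x\in\calK\mid (e_j^*)^{\langle h_j,\la\rangle+1}x=0\text{ for all }j\in I\},
\qquad u\mapsto\bigl(a\mapsto(au,u_\la)\bigr).
\end{equation}
We treat it as an identification, so a homogeneous $x$ has weight $\la+\wt x$
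in $V(\la)$. The \emph{unipotent quantum minor} $D(v\la,\la)$ is the image of
$u_{v\la}$. It is the class of the \emph{determinantial module} $M(v\la,\la)$
(\cite[Proposition~4.1]{KKOP18}).

For homogeneous $x\in\calK$, set
\[
W(x)=\{\gamma\in\rl^+\mid \calU^+_\gamma\,x\ne0\}.
\]
For $w$ in the Weyl group, let $\calK_w$ be the graded subspace whose
homogeneous elements are those with $W(x)\subset w\rl^-$. It is a subalgebra,
since $W(xy)\subset W(x)+W(y)$ by (K1). For $w=1$ it is $\Q(q)$, since
$-\wt x\in W(x)$ when $x\ne0$. For an $R(\beta)$-module $X$, the set $W([X])$
consists of the $\gamma$ with $e(\gamma,\beta-\gamma)X\ne0$. Hence the
definition of $\scrC_w$ in \cite[\S2.3]{KKOP24} reads
\[
X\in\scrC_w\iff[X]\in\calK_w .
\]

\subsection{Laurent families}
Simple modules $X$ and $Y$ \emph{commute} if $X\circ Y\simeq Y\circ X$. A
simple module $M$ is \emph{affreal} if $M\circ M$ is simple and $M$ admits an
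affinization in the sense of \cite[Definition~2.2]{KP18}. Determinantial
modules admit affinizations by \cite[Theorem~3.26]{KKOP21}.

Let $\scrC$ be a full monoidal subcategory of $R\gmod$ closed under
subquotients, extensions and grading shifts. Let $\calM=\{M_j\}_{j\in J}$ be a
family in $\scrC$, indexed by a finite totally ordered set. For
$\bfa\in\Z_{\ge0}^J$, the \emph{monomial} $\calM(\bfa)$ is the ordered
convolution product of the $M_j^{\circ a_j}$.

\begin{definition}[{\cite[Definition~3.2]{KKOP24}}]\label{def:family}
We call $\calM$ a \emph{commuting family} if its members are affreal and
commute with each other, and \emph{independent} if
$\calM(\bfa)\simeq\calM(\bfb)$ implies $\bfa=\bfb$. An independent commuting
family is
\begin{enumerate}[{\rm (a)}]
\item \emph{quasi-Laurent} if every simple $X\in\scrC$ commuting with all
$M_j$ satisfies $X\circ\calM(\bfa)\simeq\calM(\bfb)$ for some $\bfa,\bfb$;
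\item \emph{Laurent} if every such $X$ satisfies $X\simeq\calM(\bfb)$ for some
$\bfb$.
\end{enumerate}
\end{definition}

We say that $x\in\calK$ \emph{expands in} $\calM$ if, for some
$\bfa\in\Z_{\ge0}^J$,
\begin{equation}\label{eq:expand}
x\,[\calM(\bfa)]=\sum_{\bfb\in\Z_{\ge0}^J}c_\bfb\,[\calM(\bfb)]
\qquad\text{with }c_\bfb\in\Q(q).
\end{equation}

\begin{lemma}[cf.\ \cite{HL10}]\label{lem:HL}
Suppose that the $[M_j]$ $q$-commute, that $\calM$ is independent, and that
all its monomials are simple.
\begin{enumerate}[{\rm (i)}]
\item The elements which expand in $\calM$ form a subspace of $\calK$. If
$x[\calM(\bfa)]$ expands in $\calM$, then so does $x$.
\item If $x$ in \eqref{eq:expand} is the class of a module $X$, then every
$c_\bfb$ lies in $\Z_{\ge0}[q^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from
$[\calM(\bfa)][\calM(\bfb)]\equiv[\calM(\bfa+\bfb)]$. In (ii), $c_\bfb$ is the
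graded multiplicity of $\calM(\bfb)$ in $X\circ\calM(\bfa)$.
\end{proof}

\section{Tight elements}\label{sec:tight}

In this section we fix $i\in I$ and an element $w$ with $s_iw<w$, so that
$\al_i\in w\rl^-$. Let $\theta$ be the class of the one-dimensional
$R(\al_i)$-module $L(i)$. Then $e_i\theta=e_i^*\theta=1$ and
$\theta\in\calK_w$.

\subsection{Definition}
For a non-zero homogeneous $x\in\calK$ and $j\in I$, let $\ve_j(x)$ and
$\ve_j^*(x)$ be the largest $n$ with $e_j^nx\ne0$ and with $(e_j^*)^nx\ne0$,
respectively. We omit the index when $j=i$, and we set
\[
h(x)=\langle h_i,\wt x\rangle,\qquad Tx=e_i^{(\ve(x))}x,\qquad
T^*x=(e_i^*)^{(\ve^*(x))}x.
\]

\begin{definition}
Put $\jp(x)=\ve(x)+\ve^*(x)+h(x)$. A non-zero homogeneous element $x$ is
\emph{tight} if $\jp(x)=0$.
\end{definition}

Iterating (K1) gives
\[
e_i^{(n)}(xy)=\sum_{a+b=n}q_i^{\,b(a+h(x))}(e_i^{(a)}x)(e_i^{(b)}y),
\]
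and a mirror formula for $e_i^*$. Since $\calK$ has no zero divisors, $\ve$,
$\ve^*$ and $\jp$ are additive on products, and
\begin{equation}\label{eq:T}
\begin{aligned}
T(xy)&=q_i^{\,\ve(y)(\ve(x)+h(x))}\,Tx\cdot Ty,\\
T^*(xy)&=q_i^{\,\ve^*(x)(\ve^*(y)+h(y))}\,T^*x\cdot T^*y.
\end{aligned}
\end{equation}
In particular, products of tight elements are tight. Note that $\theta$ is
tight.

\subsection{Three lemmas}

\begin{lemma}\label{lem:reflect}
Let $x\ne0$ be homogeneous. Using \eqref{eq:V}, regard $x$ as a vector of
$V(\la)$ with $\la=\sum_j\ve_j^*(x)\varpi_j$.
\begin{enumerate}[{\rm (i)}]
\item We have $\jp(x)\ge0$, and $x$ is tight if and only if $f_ix=0$.
\item If $x$ is tight, then $x\in\calK_w$ if and only if $Tx\in\calK_{s_iw}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weight $\mu=\la+\wt x$ satisfies
$\langle h_i,\mu\rangle=\ve^*(x)+h(x)$. So \eqref{eq:string} says that
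$\jp(x)=\max\{n\mid f_i^nx\ne0\}$.

(ii) Since $f_ix=0$, the vector $Tx$ has weight $s_i\mu$ and
$x=f_i^{(\ve(x))}Tx$. The commutation relations between the $e_j$ and $f_i$
show that $\calU^+x$ is stable under $f_i$, and that
\[
\calU^+Tx\ \subset\ \calU^+x\ \subset\ \sum_{m\ge0}f_i^m\,\calU^+Tx .
\]
Take the sets of weights of these three spaces and apply $s_i$. The middle set
$\mu+W(x)$ is $s_i$-stable, so we obtain
\[
s_iW(Tx)\ \subset\ W(x)\ \subset\ s_iW(Tx)+\Z_{\ge0}\al_i .
\]
As $\al_i\in w\rl^-$, the inclusions $W(x)\subset w\rl^-$ and
$s_iW(Tx)\subset w\rl^-$ are equivalent.
\end{proof}

The next lemma produces tight elements.

\begin{lemma}\label{lem:split}
Let $x\in\calK_w$ be non-zero and homogeneous.
\begin{enumerate}[{\rm (i)}]
\item If $x$ $q$-commutes with $\theta$, then $x$ is tight.
\item If $N\ge\jp(x)$, then $x\theta^N$ is a sum of tight elements of
$\calK_w$.
\end{enumerate}
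\end{lemma}

\begin{proof}
Write $\ve,\ve^*,h$ for the values at $x$. By \eqref{eq:T},
\begin{alignat*}{2}
T(\theta x)&=q_i^{-\ve}\,Tx,&\qquad T(x\theta)&=q_i^{\ve+h}\,Tx,\\
T^*(\theta x)&=q_i^{\ve^*+h}\,T^*x,&\qquad T^*(x\theta)&=q_i^{-\ve^*}\,T^*x.
\end{alignat*}
Hence the elements
\[
x'=\theta x-q_i^{-2\ve-h}\,x\theta
\quad\text{and}\quad
x''=\theta x-q_i^{2\ve^*+h}\,x\theta
\]
of $\calK_w$ satisfy $e_i^{\ve+1}x'=0$ and $(e_i^*)^{\ve^*+1}x''=0$. Moreover,
\begin{equation}\label{eq:split}
x'-x''=q_i^{-2\ve-h}\bigl(q_i^{2\jp(x)}-1\bigr)\,x\theta .
\end{equation}

(i) In this case $x'$ and $x''$ are multiples of $x\theta$, which is killed
neither by $e_i^{\ve+1}$ nor by $(e_i^*)^{\ve^*+1}$. So $x'=x''=0$, and
$\jp(x)=0$ by \eqref{eq:split}.

(ii) We use induction on $\jp(x)\ge0$. If $x$ is tight, so is $x\theta^N$.
Otherwise \eqref{eq:split} expresses $x\theta^N$ as a linear combination of
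$x'\theta^{N-1}$ and $x''\theta^{N-1}$. If $x'\ne0$, then
\[
\jp(x')\le\ve+(\ve^*+1)+(h-2)=\jp(x)-1,
\]
and the same bound holds for $x''$. So the induction hypothesis applies.
\end{proof}

The last lemma recovers information on a tight element from its image under
$T$.

\begin{lemma}\label{lem:lift}\hfill
\begin{enumerate}[{\rm (i)}]
\item Let $x,y_1,\dots,y_s$ be tight elements with $\ve^*(y_t)=\ve^*(x)$ and
$\wt Ty_t=\wt Tx$ for all $t$. If $Tx=\sum_tc_t\,Ty_t$, then
$x=\sum_tc_t\,y_t$.
\item Let $X$ be a module such that $[X]$ is tight and $T[X]$ is the class of
a simple module. Then $X$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be tight and $n=\ve(x)$. Since jumps are non-negative,
\begin{equation}\label{eq:inj}
y\ne0,\quad \wt y=\wt x,\quad \ve^*(y)\le\ve^*(x)
\quad\Longrightarrow\quad e_i^{(n)}y\ne0 .
\end{equation}

(i) A tight element $y$ satisfies $\ve(y)=\ve^*(y)+h(Ty)$, because
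$h(Ty)=h(y)+2\ve(y)$. Hence $\ve(y_t)=n$ and $\wt y_t=\wt x$. So
$x-\sum_tc_ty_t$ is killed by $e_i^{(n)}$, and it vanishes by \eqref{eq:inj}.

(ii) Take $x=[X]$. Every composition factor $S$ of $X$ has
$\ve^*([S])\le\ve^*(x)$, since $e_i^*$ comes from an exact functor. By
\eqref{eq:inj} and (K2), $e_i^{(n)}[S]$ is the class of a non-zero module.
These classes add up to the class of a simple module, so $X$ has length one.
\end{proof}

\section{The GLS-cluster is a Laurent family}\label{sec:GLS}

In this section we prove the main theorem. Let $\ii=(i_1,\dots,i_r)$ be a
reduced sequence of $w$, and $w_{\le k}=s_{i_1}\cdots s_{i_k}$. The
\emph{GLS-cluster} $\calM^\ii$ consists of the modules
\[
M_k=M(w_{\le k}\varpi_{i_k},\varpi_{i_k})\qquad(1\le k\le r).
\]
We put $D_k=[M_k]$ and $D^\bfa=D_1^{a_1}\cdots D_r^{a_r}=[\calM^\ii(\bfa)]$.

The minor $D_k$ lies in $V(\varpi_{i_k})$. Its weight in $\calK$ is non-zero
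because $\ii$ is reduced, so by (K3) it is not killed by all the $e_j^*$.
Therefore \eqref{eq:V} gives
\begin{equation}\label{eq:epsstar}
\ve_j^*(D_k)=\delta_{j,i_k}\qquad(j\in I).
\end{equation}

\begin{proposition}\label{prop:main}\hfill
\begin{enumerate}[{\rm (i)}]
\item The $D_k$ lie in $\calK_w$ and $q$-commute with each other.
\item The monomials $\calM^\ii(\bfa)$ are simple, and $\calM^\ii$ is
independent.
\item Every $x\in\calK_w$ expands in $\calM^\ii$.
\item A non-zero homogeneous $x\in\calK_w$ which $q$-commutes with all $D_k$
is a scalar multiple of some $D^\bfb$ with $\bfb\in\Z_{\ge0}^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$, then $\calK_w=\Q(q)$ and there is nothing
to prove. Let $r>0$, and apply Section~\ref{sec:tight} with $i=i_1$. Let
$\bar D_2,\dots,\bar D_r$ be the minors attached to the reduced sequence
$(i_2,\dots,i_r)$ of $s_iw$. We write $\bfa=(a_1,\bar\bfa)$ and
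$\bar D^{\bar\bfa}=\bar D_2^{a_2}\cdots\bar D_r^{a_r}$.

We have $D_1=\theta$. By \eqref{eq:extremal}, \eqref{eq:epsstar} and
Lemma~\ref{lem:reflect}\,(i), each $D_k$ is tight, with $TD_1=1$ and
$TD_k=\bar D_k$ for $k\ge2$. Using \eqref{eq:T}, and \eqref{eq:epsstar} for
both sequences, we get
\begin{equation}\label{eq:step}
D^\bfa\text{ is tight},\qquad TD^\bfa\equiv\bar D^{\bar\bfa},\qquad
\ve^*(D^\bfa)=a_1+\ve^*(\bar D^{\bar\bfa}).
\end{equation}

(i) By induction $TD_k\in\calK_{s_iw}$, so $D_k\in\calK_w$ by
Lemma~\ref{lem:reflect}\,(ii). By induction and \eqref{eq:T} we have
$T(D_kD_l)\equiv T(D_lD_k)$. Hence $D_kD_l\equiv D_lD_k$ by
Lemma~\ref{lem:lift}\,(i).

(ii) By induction $\bar D^{\bar\bfa}$ is the class of a simple module. So
$\calM^\ii(\bfa)$ is simple by \eqref{eq:step} and Lemma~\ref{lem:lift}\,(ii).
Suppose that $D^\bfa\equiv D^\bfb$. Applying $T$ gives $\bar\bfa=\bar\bfb$ by
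induction, and comparing $\ve^*$ then gives $a_1=b_1$.

(iii) By Lemma~\ref{lem:HL}\,(i) and Lemma~\ref{lem:split}\,(ii), we may
assume that $x$ is tight. Then $Tx\in\calK_{s_iw}$ by
Lemma~\ref{lem:reflect}\,(ii). By induction there is a relation
\[
Tx\cdot\bar D^{\bar\bfa}=\sum_{\bar\bfb\in B}c_{\bar\bfb}\,\bar D^{\bar\bfb}
\]
with $B$ finite and all terms of the same weight. Choose $a_1$ so large that,
for $\bfa=(a_1,\bar\bfa)$ and every $\bar\bfb\in B$, the integer
\[
b_1=\ve^*(xD^\bfa)-\ve^*(\bar D^{\bar\bfb})
\]
is non-negative, and put $\bfb=(b_1,\bar\bfb)$. By \eqref{eq:step}, the
elements $xD^\bfa$ and $D^\bfb$ are tight and have the same $\ve^*$, and
$T(xD^\bfa)$ is a linear combination of the $TD^\bfb$. By
Lemma~\ref{lem:lift}\,(i), $xD^\bfa$ is a linear combination of the $D^\bfb$.

(iv) The element $x$ is tight by Lemma~\ref{lem:split}\,(i), so
$Tx\in\calK_{s_iw}$. By \eqref{eq:T}, $Tx$ $q$-commutes with all $\bar D_k$.
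By induction it is a scalar multiple of some $\bar D^{\bar\bfb}$. Since $e_i$
commutes with $e_i^*$, the integer $b_1=\ve^*(x)-\ve^*(Tx)$ is non-negative.
By \eqref{eq:step} and Lemma~\ref{lem:lift}\,(i), $x$ is a scalar multiple of
$D^{(b_1,\bar\bfb)}$.
\end{proof}

\begin{theorem}\label{thm:main}
The family $\calM^\ii$ is a Laurent family in $\scrC_w$. For every
$X\in\scrC_w$, the class $[X]$ is a Laurent polynomial in $D_1,\dots,D_r$ with
coefficients in $\Z_{\ge0}[q^{\pm1}]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:main}\,(i) and (ii), the $M_k$ lie in $\scrC_w$,
commute with each other, have simple squares and are independent. As
determinantial modules, they admit affinizations. If a simple $X\in\scrC_w$
commutes with all $M_k$, then (iv) makes $[X]$ proportional to the class of a
simple module $\calM^\ii(\bfb)$, so $X\simeq\calM^\ii(\bfb)$. The last
assertion follows from (iii) and Lemma~\ref{lem:HL}\,(ii).
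\end{proof}

\begin{example}
Take type $A_2$ and $\ii=(1,2,1)$. The minors $D_1,D_2,D_3$ have characters
$(1)$, $(12)$, $(21)$. The class $x=[L(2)]$ has jump $1$ for $i=1$, and the
elements in the proof of Lemma~\ref{lem:split} are $x'=(q-q^{-1})D_3$ and
$x''=(1-q^2)D_2$. Thus \eqref{eq:split} gives the expansion $xD_1=D_3+qD_2$.
\end{example}

\section{General quasi-Laurent families}\label{sec:ql}

In this section we prove statements (B)--(D) of the introduction.

\subsection{Intertwiners}
Let $M$ be an affreal simple module with affinization $(\hM,z)$. Thus $\hM$ is
free of finite rank over $\bfk[z]$, $\deg z>0$, and $\hM/z\hM=M$. We use three
standard facts.
\begin{enumerate}[{\rm (R1)}]
\item (\cite[\S1]{KKK18}, \cite[Lemma~2.9]{KP18}.) The intertwiners give
$\bfk[z]$-linear homomorphisms
\[
\sfR_Y\colon Y\circ\hM\to\hM\circ Y,\qquad
\sfR'_Y\colon\hM\circ Y\to Y\circ\hM .
\]
They are functorial in $Y$, their degrees depend only on $\wt Y$, and
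\[
\sfR_{X\circ N}=(\sfR_X\circ N)(X\circ\sfR_N),\qquad
\sfR'_{X\circ N}=(X\circ\sfR'_N)(\sfR'_X\circ N).
\]
For simple $X$, both composites of $\sfR_X$ and $\sfR'_X$ equal $cz^n$ for
some $c\in\bfk^\times$ and $n\ge0$.
\item (\cite[Lemma~3.1]{KKKO15}.) Let $X$ be simple. If submodules
$V\subset N\circ X$ and $U\subsetneq X\circ N'$ satisfy
$V\circ N'\subset N\circ U$, then $V=0$.
\item (\cite[\S3]{KKKO15}, \cite[\S3]{KKOP21}.) A simple module $X$ commutes
with $M$ if and only if $X\circ M$ is simple.
\end{enumerate}

For simple $X$, let $z^{s(X)}$ and $z^{s'(X)}$ be the largest powers of $z$
dividing $\sfR_X$ and $\sfR'_X$. Dividing by them and setting $z=0$ gives the
non-zero \emph{$R$-matrices}
\[
\rr_X\colon X\circ M\to M\circ X,\qquad \rr'_X\colon M\circ X\to X\circ M.
\]
Their degrees are $\La(X,M)$ and $\La(M,X)$, and the sum of the two is
$2\de(X,M)$. The composites of the divided maps equal $cz^m$, where $m\ge0$
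and $m\deg z=2\de(X,M)$. Thus $\de(X,M)\ge0$. If $\de(X,M)=0$, then $\rr_X$
and $\rr'_X$ are isomorphisms. Otherwise $\rr_X\rr'_X=0$. In view of (R3), $X$
commutes with $M$ exactly when $\de(X,M)=0$.

The next lemma is known (see \cite[\S3]{KKOP21}, in particular
Corollary~3.18). We give a direct proof.

\begin{lemma}\label{lem:drop}
Let $X$ and $N$ be simple, and let $S$ be a composition factor of $X\circ N$.
Then
\[
\La(S,M)\le\La(X,M)+\La(N,M),\qquad \La(M,S)\le\La(M,X)+\La(M,N).
\]
If $N=M$ and $\de(X,M)>0$, then at least one of these inequalities is strict.
\end{lemma}

\begin{proof}
Put $Y=X\circ N$ and $s=s(X)+s(N)$. By (R1), $\sfR_Y$ is divisible by $z^s$,
and the value of $z^{-s}\sfR_Y$ at $z=0$ is
\[
\rho=(\rr_X\circ N)(X\circ\rr_N)\colon Y\circ M\to M\circ Y.
\]
For a submodule $U\subset Y$, the module $\hM\circ(Y/U)$ has no $z$-torsion,
so $z^{-s}\sfR_Y$ maps $U\circ\hM$ into $\hM\circ U$. It therefore induces
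$z^{-s}\sfR_S$ on every simple subquotient $S$. This proves the first
inequality. It also shows that equality holds if and only if the map
$S\circ M\to M\circ S$ induced by $\rho$ is non-zero. The same reasoning
applies to the second inequality and $\rho'=(X\circ\rr'_N)(\rr'_X\circ N)$.

Let $N=M$. Since $M\circ M$ is simple, hence absolutely simple (\cite{KL09}),
$\rr_M$ and $\rr'_M$ are scalars. So $\rho=\rr_X\circ M$ and
$\rho'=\rr'_X\circ M$ up to non-zero scalars. If $\de(X,M)>0$, then
$U=\operatorname{Ker}\rr_X$ contains the image of $\rr'_X$. Thus $\rho$
vanishes on $U\circ M$, and $\rho'$ takes values in $U\circ M$. The first
inequality is therefore strict for the factors of $U$, and the second for the
factors of $Y/U$.
\end{proof}

Let $\calM=\{M_j\}_{j\in J}$ be a commuting family, and let $X$ be a simple
module commuting with all $M_j$. Then $X\circ M_k$ is simple by (R3), and by
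Lemma~\ref{lem:drop} it again commutes with all $M_j$. Hence
\begin{equation}\label{eq:simple}
X\circ\calM(\bfa)\text{ is simple for all }\bfa\in\Z_{\ge0}^J.
\end{equation}
Taking for $X$ the unit object, we see that Lemma~\ref{lem:HL} applies to
every independent commuting family.

\subsection{Laurent positivity and monoidal clusters}

\begin{theorem}\label{thm:ql}
Let $\calM$ be a quasi-Laurent family in $\scrC$. For every $X\in\scrC$, the
class $[X]$ is a Laurent polynomial in the $[M_j]$ with coefficients in
$\Z_{\ge0}[q^{\pm1}]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:HL}, it suffices to show that $[X]$ expands in $\calM$ when
$X$ is simple. We use induction on $d(X)=\sum_j2\de(X,M_j)\in\Z_{\ge0}$. If
$d(X)=0$, then Definition~\ref{def:family}\,(a) applies. Otherwise choose $k$
with $\de(X,M_k)>0$. Since $\de(M_k,M_j)=0$ for all $j$, Lemma~\ref{lem:drop}
gives $d(S)<d(X)$ for every composition factor $S$ of $X\circ M_k$. Hence
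$[X][M_k]$ expands in $\calM$, and so does $[X]$.
\end{proof}

For an independent commuting family and $\bfb\in\Z^J$, let $m^\bfb$ be the
ordered product of the $[M_j]^{b_j}$ in the quantum torus which they generate.

Suppose that $\Z[q^{\pm1/2}]\otimes_{\Z[q^{\pm1}]}K(\scrC)$ is a quantum
cluster algebra, with frozen variables not inverted. A \emph{monoidal cluster}
is a commuting family whose classes form one of its quantum clusters, up to
powers of $q^{1/2}$.

\begin{proposition}\label{prop:cluster}
Every monoidal cluster $\calM$ in $\scrC$ is a Laurent family.
\end{proposition}

\begin{proof}
The monomials in a cluster are linearly independent, so $\calM$ is
independent. Let $X$ be a simple module in $\scrC$ commuting with all $M_j$.
As in \cite{KKOP24}, the quantum Laurent phenomenon \cite{BZ05} and
\eqref{eq:simple} give $[X]\equiv m^\bfg$ for some $\bfg\in\Z^J$. It remains
to show that $g_k\ge0$ for all $k$.

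Setting $q^{1/2}=1$, we find that the Laurent monomial $\prod_jx_j^{g_j}$ in
the corresponding classical cluster lies in the classical cluster algebra.
Frozen variables do not occur in the denominators of Laurent expansions
(\cite[Proposition~11.2]{FZ03}), so $g_k\ge0$ for frozen $k$. If $k$ is
exchangeable, mutate at $k$ and set all variables of the new cluster equal
to~$1$. Then $x_k=2$ and $x_j=1$ for $j\ne k$. By the Laurent phenomenon,
every element of the cluster algebra takes an integer value at this point.
Hence $2^{g_k}\in\Z$.
\end{proof}

\subsection{Pointedness and the pairings}
Let $\calM$ be a quasi-Laurent family in $\scrC$. For a simple module $X$ and
$\bfb\in\Z^J$, put
\[
\ell(X)=\bigl(\La(X,M_j)\bigr)_{j\in J},\qquad
\ell(\bfb)=\sum_kb_k\,\ell(M_k).
\]
We order $\Z^J$ componentwise. For exponents of equal weight, such as those
occurring in the expansion of one simple module, the relation
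$\bfb\prec_\calM\bfc$ of \cite[\S5.3]{KKOP24} means
$\ell(\bfb)<\ell(\bfc)$.

\begin{proposition}\label{prop:pointed}
Let $X,Y\in\scrC$ be simple.
\begin{enumerate}[{\rm (i)}]
\item The Laurent expansion of $[X]$ has an exponent $\bfg^R(X)$ strictly
greater than all the others, and an exponent $\bfg^L(X)$ strictly smaller than
all the others, with respect to $\prec_\calM$. Their coefficients are powers
of $q$.
\item If $X$ and $Y$ commute and one of them is affreal, then for both
$\bfg=\bfg^R$ and $\bfg=\bfg^L$,
\[
\La(X,Y)=\sum_{j,k\in J}\bfg(X)_j\,\bfg(Y)_k\,\La(M_j,M_k).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We adapt the proof of \cite[Theorem~3.2]{KKKO15}. Let $U$ be a maximal
submodule of $X\circ M_k$, with quotient $S_0$. Consider the map $\rho$ in the
proof of Lemma~\ref{lem:drop} for $M=M_j$ and $N=M_k$. As $\rr_N$ is an
isomorphism, the image of $\rho$ is $(\operatorname{Im}\rr_X)\circ M_k$. By
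(R2) it is not contained in $M_j\circ U$. This holds for every $j$, so
$\ell(S_0)=\ell(X)+\ell(M_k)$. For $j=k$ we have
\[
\rr_X(U)\circ M_k=\rho(U\circ M_k)\subset M_k\circ U,
\]
so $\rr_X(U)=0$ by (R2). Hence $\ell(S)<\ell(X)+\ell(M_k)$ for every
composition factor $S$ of $U$.

By iteration, exactly one composition factor of $X\circ\calM(\bfa)$, counted
with multiplicity, has $\ell$ equal to $\ell(X)+\ell(\bfa)$, and $\ell$ is
smaller on the others. For the unit object this says
$\ell(\calM(\bfb))=\ell(\bfb)$. Choosing $\bfa$ as in \eqref{eq:expand} for
$x=[X]$, we obtain $\bfg^R(X)$.

The same argument works with all convolution products reversed. Indeed, the
mirror image of (R2) follows by applying the automorphism of $R$ which
reverses words. It singles out the composition factor $\calM(\bfb)$ of
$\calM(\bfa)\circ X$ with the greatest vector
$\bigl(\La(M_j,\calM(\bfb))\bigr)_j=-\ell(\bfb)$. This gives $\bfg^L(X)$.

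(ii) The $R$-matrix $X\circ Y\to Y\circ X$ is an isomorphism, so
\begin{equation}\label{eq:comm}
[Y][X]=q^{\La(X,Y)}[X][Y].
\end{equation}
For the same reason,
$m^\bfc m^\bfb=q^{\sum_{j,k}b_jc_k\La(M_j,M_k)}m^\bfb m^\bfc$. By (i), on
either side of \eqref{eq:comm} the exponent $\bfg(X)+\bfg(Y)$ arises only from
the product of the two extreme terms. Comparing its coefficients gives the
formula.
\end{proof}

\end{document}
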